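\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\chiv}{\chi_{\mathrm{vec}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sums of powers of eigenvalues and the vector chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.8cm}

\begin{abstract}
We prove that, for every integer $p\geq 2$, the sums of the $p$th powers of the absolute values of the positive and of the negative eigenvalues of a graph are within a factor $(\chiv-1)^{p-1}$ of each other, where $\chiv$ is the vector chromatic number. The case $p=2$ is due to Coutinho and Spier (2023). We show that the bound fails for every non-integer exponent, and that it holds for all real $p\geq 2$ with the Lov\'asz theta number of the complement in place of $\chiv$.
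\end{abstract}

\bigskip

Throughout, $G$ is a graph with at least one edge and $A$ is its adjacency matrix. We write a real symmetric matrix as $W=W^+-W^-$, where $W^+$ and $W^-$ are positive semidefinite and $W^+W^-=0$. For $p\geq 0$, set
\[
s_p^+(W)=\sum_{\theta>0}\theta^p,\qquad s_p^-(W)=\sum_{\lambda<0}|\lambda|^p,\qquad \rho_p(W)=\frac{s_p^+(W)}{s_p^-(W)},
\]
where the sums run over the eigenvalues of $W$ with multiplicity. We abbreviate $s_p^\pm=s_p^\pm(A)$.

The vector chromatic number $\chiv(G)$ is the least $k\geq 2$ for which there is a matrix $\Phi$ with
\begin{equation}\label{eq:vec}
\Phi\succeq 0,\qquad \Phi_{uu}=1\ \text{ for all } u,\qquad \Phi_{uv}\leq-\frac{1}{k-1}\ \text{ for all } uv\in E(G).
\end{equation}
Requiring equality on the edges gives the Lov\'asz number $\vartheta(\overline G)$ (see \cite{KMS,GRSS}). We have $\chiv(G)\leq\vartheta(\overline G)\leq\xi_f(G)\leq\chi_f(G)$, where $\xi_f$ is the projective rank \cite{MR} and $\chi_f$ is the fractional chromatic number.

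Our subject is the inequality
\begin{equation}\label{eq:main}
\max\left\{\frac{s_p^+}{s_p^-},\ \frac{s_p^-}{s_p^+}\right\}\leq (k-1)^{|p-1|}.
\end{equation}
For $p=2$ it was proved with $k=\chi(G)$ by Ando and Lin \cite{AL}, with $k=\chi_f(G)$ by Guo and Spiro \cite{GS}, and with $k=\chiv(G)$ by Coutinho and Spier \cite{CS} (see also \cite{CSZ}). Elphick, Tang and Zhang \cite{ETZ} proved it for all $p\geq0$ with $k=\xi_f(G)$. The limit $p\to\infty$ is Hoffman's bound, which holds with $k=\chiv(G)$ by Bilu \cite{Bilu}, and whose strong form was recently extended to $\vartheta(\overline G)$ by Coutinho and Higino \cite{CH}. The case $p=0$ fails with $k=\chiv(G)$, as shown by Elphick and Wocjan \cite{EW}. The case $p=1$ is trivial, since $\tr A=0$.

We determine all exponents for which \eqref{eq:main} holds with $k=\chiv(G)$. They are exactly the positive integers.

\begin{theorem}\label{thm:integer}
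For every integer $p\geq 2$, inequality \eqref{eq:main} holds with $k=\chiv(G)$. Equivalently,
\[
\min\{s_p^+,s_p^-\}\geq\frac{s_p^++s_p^-}{1+(\chiv(G)-1)^{p-1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:noninteger}
If $p\geq0$ is not a positive integer, then \eqref{eq:main} with $k=\chiv(G)$ fails for some graph. If moreover $p>3/2$, then there is a constant $C_p$ such that $s_p^+/s_p^-$ is unbounded over the graphs with $\chiv(G)\leq C_p$.
\end{theorem}

The exponents between the integers are recovered by passing to $\vartheta(\overline G)$.

\begin{theorem}\label{thm:theta}
Inequality \eqref{eq:main} holds with $k=\vartheta(\overline G)$ for every real $p\geq 2-1/\vartheta(\overline G)$, and in particular for every real $p\geq2$.
\end{theorem}

For $p=2$, Theorem~\ref{thm:integer} is the main theorem of \cite{CS}, as $s_2^++s_2^-=2|E(G)|$. In their ranges of $p$, Theorems~\ref{thm:integer} and~\ref{thm:theta} strengthen the main theorem of \cite{ETZ}, and both are tight for regular complete multipartite graphs.

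Each integer $p$ gives new information. Take the disjoint union of $t^{2p+1}$ complete $k$-partite graphs with parts of size $t^2$, one $K_{t^4,t^4}$, and $t^{4p}$ copies of $K_2$. The three pieces contribute to $s_q^\pm$ amounts of order $t^{2p+2q+1}$, $t^{4q}$ and $t^{4p}$. As $t\to\infty$, the lower bound on $\chiv$ given by the exponent $p$ tends to the true value $k$, while Hoffman's bound and the bound from any other integer $q\geq2$ tend to $2$.

The argument of \cite{CS} uses that $s_2^\pm$ are sums of squares of matrix entries. We use instead the doubly stochastic matrix attached to a Schur product, which appears in this context in \cite{WEA}, together with a scalar inequality. This gives Theorem~\ref{thm:theta}. Theorem~\ref{thm:integer} follows by applying the same estimate to an extremal choice of edge weights. For Theorem~\ref{thm:noninteger}, we show that at non-integer exponents unweighted graphs can imitate arbitrary real weights.

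\subsubsection*{An inequality for Schur products}

In this section $r\geq1$ and $p\geq 1+c$ are real, where $c=r/(r+1)$. Put
\[
a=p-c\geq1,\qquad b=\frac{r^{p-1}}{r+1},
\]
and, with $x_\pm=\max\{\pm x,0\}$,
\[
f(x)=x_+^p-r^{p-1}x_-^p,\qquad h(x)=a\,x_+^{p-1}+b\,x_-^{p-1}.
\]

\begin{lemma}\label{lem:scalar}
For all real $x$ and $y$,
\[
f(x)+f(y)\leq h(x)(x+ry)+h(y)(y+rx).
\]
\end{lemma}

\begin{proof}
If $x,y\geq0$, the right side is at least $a(x^p+y^p)$, and $a\geq1$. If $x,y\leq0$, the right side is
\[
-b\left(|x|^p+|y|^p+r|x|^{p-1}|y|+r|x||y|^{p-1}\right)\geq-b(1+r)\left(|x|^p+|y|^p\right),
\]
by the rearrangement inequality, and the last expression is $f(x)+f(y)$.

In the remaining case we may assume, by symmetry and homogeneity, that $y=-1$ and $x=rz$ with $z>0$. The right side minus the left side is then $r^pg(z)$, where
\[
g(z)=(a-1)z^p-az^{p-1}+cz+1-c.
\]
We have $g(0)>0$, $g(1)=g'(1)=0$, and
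\[
g''(z)=(p-1)z^{p-3}\left[\,p(a-1)z-a(p-2)\,\right].
\]
The bracket is nondecreasing in $z$ and equals $p-2c>0$ at $z=1$. So there is $z_0\in[0,1)$ such that $g$ is concave on $[0,z_0]$ and convex on $[z_0,\infty)$. On the second interval $g$ lies above its tangent at $1$, hence $g\geq0$. On the first, $g\geq\min\{g(0),g(z_0)\}\geq0$.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $W$ be real symmetric, and let $\Phi\succeq0$ have unit diagonal. Then
\[
s_p^+(W)-r^{p-1}s_p^-(W)\leq\left\langle a(W^+)^{p-1}+b(W^-)^{p-1},\ W+r\,\Phi\circ W\right\rangle.
\]
\end{lemma}

\begin{proof}
Write $W=\sum_i\lambda_iv_iv_i^T$ in an orthonormal eigenbasis, and define
\[
P_{ij}=v_i^T\left(\Phi\circ v_jv_j^T\right)v_i=(v_i\circ v_j)^T\Phi\,(v_i\circ v_j).
\]
Then $P_{ij}=P_{ji}\geq0$ and $\sum_jP_{ij}=v_i^T(\Phi\circ I)v_i=1$. The right side of the statement equals
\[
\sum_{i,j}P_{ij}\,h(\lambda_i)(\lambda_i+r\lambda_j)=\frac12\sum_{i,j}P_{ij}\left[h(\lambda_i)(\lambda_i+r\lambda_j)+h(\lambda_j)(\lambda_j+r\lambda_i)\right].
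\]
By Lemma~\ref{lem:scalar} this is at least $\sum_if(\lambda_i)$, which is the left side.
\end{proof}

\subsubsection*{Proofs of the bounds}

We say that $W$ is \emph{supported on $G$} if it is real symmetric, indexed by $V(G)$, and $W_{uv}\neq0$ only for $uv\in E(G)$. Such a matrix has trace zero, so $0<\rho_p(W)<\infty$ unless $W=0$. We also use the standard fact that, for a continuously differentiable real function $F$, the map $W\mapsto\tr F(W)$ has gradient $F'(W)$.

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $r=\vartheta(\overline G)-1$, so that $1+c=2-1/\vartheta(\overline G)$, and let $\Phi$ satisfy \eqref{eq:vec} with $\Phi_{uv}=-1/r$ on the edges. Then $W+r\,\Phi\circ W=0$ for every $W$ supported on $G$. Apply Lemma~\ref{lem:schur} to $W=A$ and to $W=-A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Let $r=\chiv(G)-1$, and let $\Phi$ satisfy \eqref{eq:vec}, so that $1+r\Phi_{uv}\leq0$ on the edges. Let $\mathcal W$ consist of the nonzero matrices supported on $G$ whose entries are all nonnegative or all nonpositive. As $\pm A\in\mathcal W$, it suffices to show that $\rho_p\leq r^{p-1}$ on $\mathcal W$.

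The function $\rho_p$ is continuous and invariant under positive scaling, so it attains its maximum $\rho$ over $\mathcal W$ at some $W$. Suppose that $\rho>r^{p-1}$, and in particular $\rho>1$. Put $X=(W^+)^{p-1}$ and $Y=(W^-)^{p-1}$. The function $s_p^+-\rho\,s_p^-$ is nonpositive on $\mathcal W$ and vanishes at $W$, where its gradient is $p(X+\rho Y)$. A nonzero entry of $W$ can be moved in both directions without leaving $\mathcal W$, therefore
\begin{equation}\label{eq:critical}
Y_{uv}=-X_{uv}/\rho\qquad\text{whenever } W_{uv}\neq0.
\end{equation}

Since $p$ is an integer, $W^{p-1}=X+(-1)^{p-1}Y$, and \eqref{eq:critical} gives
\[
W\circ W^{p-1}=\left(1+\frac{(-1)^p}{\rho}\right)W\circ X.
\]
The entries on the left are all nonnegative or all nonpositive, because $W\in\mathcal W$. The scalar on the right is positive, so the same holds for $W\circ X$. The entries of $W\circ X$ add up to $s_p^+(W)>0$, hence they are all nonnegative. Now Lemma~\ref{lem:schur}, \eqref{eq:critical} and $b/\rho<1\leq a$ yield
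\[
s_p^+(W)-r^{p-1}s_p^-(W)\leq\left(a-\frac b\rho\right)\sum_{u,v}(1+r\Phi_{uv})\,W_{uv}X_{uv}\leq0,
\]
contradicting $\rho>r^{p-1}$.
\end{proof}

The proofs show that Theorem~\ref{thm:integer} holds for all nonnegative edge weights, and Theorem~\ref{thm:theta} for all real edge weights.

\subsubsection*{From real weights to graphs}

From now on $|W|$ is the entrywise absolute value of $W$, and $J_t$ is the all-ones matrix of order $t$. For $p\geq1$, $\norm{\cdot}_p$ is the Schatten norm, that is, the $\ell_p$ norm of the singular values. It is multiplicative under tensor products, and $s_p^\pm(W)=\norm{W^\pm}_p^p$. By the Lidskii--Mirsky inequality \cite[Chapters III and IV]{Bhatia}, the ordered spectra of two symmetric matrices $U$ and $W$ are at $\ell_p$ distance at most $\norm{U-W}_p$. Thus
\begin{equation}\label{eq:lip}
\left|\,\norm{U^\pm}_p-\norm{W^\pm}_p\,\right|\leq\norm{U-W}_p.
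\end{equation}
In particular, if $\rho_p(W_t)$ has a positive finite limit and $\norm{U_t-W_t}_p=o(\norm{W_t}_p)$, then $\rho_p(U_t)$ has the same limit.

For $p>2$, the next lemma exploits the failure of Schatten norms to be monotone under entrywise domination, a known phenomenon (see \cite{Simon}). The tridiagonal matrix in the proof is of the kind used by Johnson, Lins and Walch \cite{JLW}.

\begin{lemma}\label{lem:imitate}
Let $p>1$ be a non-integer, and let $W\neq0$ be supported on $G$. Then there are graphs $H$ with $\chiv(H)\leq\chiv(G)$ for which $\rho_p(A(H))$ is arbitrarily close to $\rho_p(W)$.
\end{lemma}

\begin{proof}
All the graphs below have a homomorphism to $G$, and pulling back the matrix $\Phi$ in \eqref{eq:vec} gives $\chiv(H)\leq\chiv(G)$.

\medskip\noindent\emph{Case $p>2$.} Let $\ell=\lceil p\rceil$, let $P$ be the adjacency matrix of the path on $0,1,\dots,\ell$, and let $R=I+\delta P$ with $\delta>0$ small. Then $R$ is positive definite, and the binomial series gives
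\[
(R^{p-1})_{0\ell}=\frac{(p-1)(p-2)\cdots(p-\ell)}{\ell!}\,\delta^\ell+O(\delta^{\ell+1})<0,
\]
because only the factor $p-\ell$ is negative and no factor is zero. Let $Q$ arise from $R$ by adding a small $\eta>0$ to the entries $(0,\ell)$ and $(\ell,0)$. Then $Q$ is positive definite and $\tr Q^p=\tr R^p+2p\eta(R^{p-1})_{0\ell}+o(\eta)$. We can therefore fix $R$ and $Q$ with $0\leq R\leq Q$ entrywise and $\norm{Q}_p<\norm{R}_p$. The matrix
\[
U_t=W\otimes R^{\otimes t}+|W|\otimes Q^{\otimes t}
\]
is entrywise nonnegative. Its first summand has ratio $\rho_p(W)$, as $R\succeq0$, and the second is negligible in norm compared with the first. So $\rho_p(U_t)\to\rho_p(W)$.

Fix one such matrix $U$ with $\rho_p(U)$ close to $\rho_p(W)$, and scale it to have entries in $[0,1]$. Replace each index $u$ of $U$ by $t$ vertices, and join each copy of $u$ to each copy of $v$ independently with probability $U_{uv}$. The resulting graph $H$ has a homomorphism to $G$. The entries of $D=A(H)-U\otimes J_t$ above the diagonal are independent, bounded and of mean zero, and its diagonal is zero. Only closed walks on at most three vertices contribute to the expectation of $\tr D^4$, so $\tr D^4=O(t^3)$ for some outcome. For that outcome,
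\[
\norm{D}_p^p\leq\norm{D}_4^{p-2}\,\norm{D}_2^2=O\left(t^{3(p-2)/4+2}\right)=o(t^p).
\]
Since $\norm{U\otimes J_t}_p=t\norm{U}_p$ and $\rho_p(U\otimes J_t)=\rho_p(U)$, we get $\rho_p(A(H))\to\rho_p(U)$.

\medskip\noindent\emph{Case $1<p<2$.} Let $F$ be the set of edges $e$ with $W_e\neq0$. If $F$ is a single edge, take $H=K_2$. Assume it is not. Every number $2^i12^j$ is the order of a Hadamard matrix, and the ratio of consecutive numbers of this form tends to $1$, as $\log12/\log2$ is irrational. So we can choose Hadamard orders $h_e=h_e(t)$, for $e\in F$, with $h_e|W_e|/t\to1$ as $t\to\infty$.

Let $\Pi_e$ be the partition of $V(G)$ into $e$ and singletons. For $e\in F$, a part $S\in\Pi_e$ and a vertex $u$, let $O_u^{e,S}$ be a fixed Hadamard matrix of order $h_e$ divided by $\sqrt{h_e}$ if $u\in S$, and the identity of order $h_e$ otherwise. Then
\[
O_u=\bigotimes_{e\in F}\ \bigotimes_{S\in\Pi_e}O_u^{e,S}
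\]
is an orthogonal matrix, of order $N$ say. Let $e=uv\in F$. No part of $\Pi_e$ separates $u$ from $v$, and exactly two parts of $\Pi_{e'}$ do so for each $e'\neq e$. Hence $O_uO_v^T$ is a tensor product of identity matrices and of two normalized Hadamard matrices of order $h_{e'}$ for each $e'\neq e$. Its nonzero entries are $\pm1/d_e$, where
\[
d_e=\prod_{e'\in F\setminus\{e\}}h_{e'}\longrightarrow\infty.
\]
Let $W'$ have entries $\operatorname{sign}(W_e)\,d_e$ on $F$ and zero elsewhere. As $d_e$ is proportional to $1/h_e$, suitable positive multiples of $W'$ converge to $W$. The symmetric block matrix $M$ with blocks $W'_{uv}O_uO_v^T$ has entries in $\{0,\pm1\}$ and is orthogonally similar to $W'\otimes I_N$. Thus $\rho_p(M)\to\rho_p(W)$, and $\norm{M}_p\geq d_eN^{1/p}$ for every $e\in F$.

Each of the two blocks of $|M|$ corresponding to $e$ is a tensor product of identity and all-ones matrices. It has $N/d_e^2$ nonzero singular values, all equal to $d_e^2$. Consequently
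\[
\norm{\,|M|\,}_p\leq2\sum_{e\in F}d_e^{\,2-2/p}N^{1/p}\leq2\norm{M}_p\sum_{e\in F}d_e^{\,1-2/p}=o(\norm{M}_p).
\]
The matrix $(M+|M|)/2$ is the adjacency matrix of a graph $H$ with a homomorphism to $G$, and $\rho_p(A(H))\to\rho_p(W)$.
\end{proof}

\subsubsection*{Weighted counterexamples}

Our examples are truncated tensor powers, in the manner of Bonferroni's truncation of inclusion--exclusion. For symmetric matrices $T$ and $B$ of the same order and integers $0\leq j<n$, define
\[
W_{n,j}(T,B)=\sum_{\substack{\Lambda\subseteq\{1,\dots,n\}\\|\Lambda|\leq j}}M_1^\Lambda\otimes\cdots\otimes M_n^\Lambda,\qquad
M_i^\Lambda=\begin{cases}B&\text{if }i\in\Lambda,\\T&\text{if }i\notin\Lambda.\end{cases}
\]
Without the restriction on $|\Lambda|$, the sum would be $(T+B)^{\otimes n}$.

\begin{lemma}\label{lem:support}
Let $\Phi\succeq0$ have unit diagonal and let $\alpha,\beta>0$. Assume that $\Phi_{uv}\leq-\alpha$ whenever $T_{uv}\neq0$, that $\Phi_{uv}\leq\beta$ whenever $B_{uv}\neq0$, and that
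\[
\gamma=\frac{(n-j)\alpha-j\beta}{n}>0.
\]
Then $W_{n,j}(T,B)$, if nonzero, is supported on a graph with $\chiv\leq1+1/\gamma$.
\end{lemma}

\begin{proof}
For $n$-tuples $u$ and $v$, set $\Phi'_{uv}=\frac1n\sum_i\Phi_{u_iv_i}$. Then $\Phi'\succeq0$ has unit diagonal. If the $uv$ entry of the term indexed by $\Lambda$ is nonzero, then
\[
n\Phi'_{uv}\leq|\Lambda|\beta-(n-|\Lambda|)\alpha\leq-n\gamma.
\]
So we may take the graph whose edges are the pairs with $\Phi'_{uv}\leq-\gamma$.
\end{proof}

A ratio that exceeds a fixed multiple of the vector chromatic number can be amplified without limit.

\begin{lemma}\label{lem:amplify}
Let $p>1$, let $k\geq2$ be an integer, and let $T\neq0$ be supported on a graph with $\chiv\leq k$. If $\rho_p(T)\geq12\cdot2^pk$, then for every integer $j\geq1$ there is a matrix $W\neq0$, supported on a graph with $\chiv\leq2k-1$, such that $\rho_p(W)\geq2^j$.
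\end{lemma}

\begin{proof}
Take $n=2kj$ and $W=W_{n,j}(T,T^-)$. Lemma~\ref{lem:support} applies with $\alpha=1/(k-1)$ and $\beta=1$, so $\gamma=1/(2k-2)$. Scale $T$ so that $s_p^+(T)=1$ and $s_p^-(T)=1/\rho$, where $\rho=\rho_p(T)$.

Consider a tensor product of eigenvectors of $T$ with eigenvalues $\lambda_1,\dots,\lambda_n$, of which exactly $i$ are negative. It is an eigenvector of $W$ with eigenvalue
\[
\lambda_1\cdots\lambda_n\sum_{l=0}^j(-1)^l\binom il.
\]
The sum is $1$ if $i=0$, it is $0$ if $1\leq i\leq j$, and it is always at most $2^i$ in absolute value. Hence $s_p^+(W)\geq1$. Using $\binom ni\leq(3n/i)^i\leq(6k)^i$ for $i>j$, we also obtain
\[
s_p^-(W)\leq\sum_{i>j}\binom ni\frac{2^{pi}}{\rho^i}\leq\sum_{i>j}\left(\frac{6k\cdot2^p}{\rho}\right)^i\leq2^{-j}.\qedhere
\]
\end{proof}

For $p<2$ we need the following consequence of the existence of Kerdock codes \cite{CCKS}. If $r\geq2$ is a power of $2$, then $\mathbb R^{r^2}$ has $r^2/2$ orthonormal bases such that any two vectors from different bases have inner product $\pm1/r$.

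\begin{lemma}\label{lem:kerdock}
Fix $1<p<2$ and an integer $j\geq0$. Put $n=2j+1$ and
\[
\mu=\min\{2(p-1),\ (j+1)(2-p)\}.
\]
For every large power of two $r$ there is a matrix $W\neq0$, supported on a graph with $\chiv\leq nr+1$, such that $\rho_p(W)=\Omega(r^\mu)$. The implied constant depends only on $p$ and $j$.
\end{lemma}

\begin{proof}
Let $N=r^2$ and $m=N/2$, and let $\Phi$ be the Gram matrix of the $mN$ vectors above. Its only nonzero eigenvalue is $m$, with multiplicity $N$. Define
\[
S=r(\Phi-I),\qquad B=|S|=(J_m-I_m)\otimes J_N,\qquad T=S-B,
\]
and $W=W_{n,j}(T,B)$. The entries of $T$ are $-2$ where $\Phi_{uv}=-1/r$, and zero elsewhere. Lemma~\ref{lem:support} applies with $\alpha=\beta=1/r$, so $\gamma=1/(nr)$.

The eigenvalues of $S$ are $r(m-1)$ and $-r$, with multiplicities $N$ and $(m-1)N$. With $L=\norm{S^+}_p=r(m-1)N^{1/p}$, we have
\begin{align*}
\norm{S^-}_p&=(m-1)^{1/p-1}L=O\left(r^{-2(p-1)/p}\right)L,\\
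\norm{B}_p&\leq\norm{B}_1=2(m-1)N=2r^{-(2-p)/p}L,
\end{align*}
and therefore $\norm{T}_p=O(L)$. The difference $S^{\otimes n}-W$ is a sum of fewer than $2^n$ tensor products, each with at least $j+1$ factors $B$. The difference $S^{\otimes n}-(S^+)^{\otimes n}$ is a sum of fewer than $2^n$ tensor products, each with a factor $S^-$. It follows that
\[
\norm{W-(S^+)^{\otimes n}}_p=O\left(r^{-\mu/p}\right)L^n.
\]
By \eqref{eq:lip}, $\norm{W^+}_p=(1+o(1))L^n$ and $\norm{W^-}_p=O(r^{-\mu/p})L^n$.
\end{proof}

\subsubsection*{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:noninteger}]
Suppose first that $p>2$. The complete graph has $\rho_p(A(K_k))=(k-1)^{p-1}$, which is at least $12\cdot2^pk$ for some large $k$. Lemmas~\ref{lem:amplify} and~\ref{lem:imitate} give graphs with $\chiv\leq2k-1$ and with $s_p^+/s_p^-$ arbitrarily large. This proves both claims.

Next let $1<p<2$, and choose $j$ in Lemma~\ref{lem:kerdock} so that $\mu=2(p-1)$. For large $r$ we have $\rho_p(W)>(nr)^{p-1}$. By Lemma~\ref{lem:imitate}, some graph with $\chiv\leq nr+1$ satisfies $s_p^+/s_p^->(nr)^{p-1}$, and so violates \eqref{eq:main}. If $p>3/2$, then $\mu>1$, and for large $r$ the matrix $W$ satisfies the hypothesis of Lemma~\ref{lem:amplify} with $k=nr+1$. The second claim follows as before.

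Finally let $0\leq p<1$, and take $G=C_5$. With $\varphi=(1+\sqrt5)/2$, its eigenvalues are $2,\varphi^{-1},\varphi^{-1},-\varphi,-\varphi$, and $\chiv(G)\leq\vartheta(\overline G)=\sqrt5=1+2/\varphi$. Put $x=1-p$. Since $\varphi^{-1}+\varphi^{-2}=1$, the weighted AM--GM inequality gives
\[
\frac{s_p^+}{s_p^-}\left(\frac\varphi2\right)^x
=\frac1\varphi\left(\frac{\varphi^2}4\right)^x+\frac1{\varphi^2}\left(\frac{\varphi^3}2\right)^x
\geq\left[\left(\frac{\varphi^2}4\right)^{1/\varphi}\left(\frac{\varphi^3}2\right)^{1/\varphi^2}\right]^x.
\]
The number in brackets exceeds $1.02$, so $s_p^+/s_p^->(2/\varphi)^{1-p}$ and \eqref{eq:main} fails.
\end{proof}

Two of these examples also limit Theorem~\ref{thm:theta}. The pentagon violates \eqref{eq:main} with $k=\vartheta(\overline G)$ for $0\leq p<1$. For $1<p<3/2$, take $j=0$ in Lemma~\ref{lem:kerdock}. Then $-W/2$ is the adjacency matrix of a graph with $\vartheta(\overline G)\leq r+1$ and $s_p^-/s_p^+=\Omega(r^\mu)$, where $\mu>p-1$. For $3/2\leq p<2$, we have not determined whether \eqref{eq:main} holds with $k=\vartheta(\overline G)$ for all graphs.

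\begin{thebibliography}{99}

\bibitem{AL} T. Ando and M. Lin. Proof of a conjectured lower bound on the chromatic number of a graph. \emph{Linear Algebra Appl.}, 485:480--484, 2015.

\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{Bilu} Y. Bilu. Tales of Hoffman: three extensions of Hoffman's bound on the graph chromatic number. \emph{J. Combin. Theory Ser. B}, 96:608--613, 2006.

\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel. $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets. \emph{Proc. London Math. Soc.}, 75:436--480, 1997.

\bibitem{CH} G. Coutinho and L. Higino. A lifted entropy splitting lemma and applications. arXiv:2610.40145, 2026.

\bibitem{CS} G. Coutinho and T. J. Spier. Sums of squares of eigenvalues and the vector chromatic number. arXiv:2308.04475, 2023.

\bibitem{CSZ} G. Coutinho, T. J. Spier, and S. Zhang. Conic programming to understand sums of squares of eigenvalues of graphs. arXiv:2411.08184, 2024.

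\bibitem{ETZ} C. Elphick, Q. Tang, and S. Zhang. A spectral lower bound on chromatic numbers using $p$-energy. arXiv:2504.01295, 2025.

\bibitem{EW} C. Elphick and P. Wocjan. An inertial lower bound for the chromatic number of a graph. arXiv:1605.01978, 2016.

\bibitem{GRSS} C. Godsil, D. Roberson, R. \v S\'amal, and S. Severini. Sabidussi versus Hedetniemi for three variations of the chromatic number. arXiv:1305.5545, 2013.

\bibitem{GS} K. Guo and S. Spiro. New eigenvalue bound for the fractional chromatic number. \emph{J. Graph Theory}, 2024.

\bibitem{JLW} C. R. Johnson, B. Lins, and O. Walch. The critical exponent for continuous conventional powers of doubly nonnegative matrices. \emph{Linear Algebra Appl.}, 435:2175--2182, 2011.

\bibitem{KMS} D. Karger, R. Motwani, and M. Sudan. Approximate graph coloring by semidefinite programming. \emph{J. ACM}, 45:246--265, 1998.

\bibitem{MR} L. Man\v cinska and D. E. Roberson. Quantum homomorphisms. \emph{J. Combin. Theory Ser. B}, 118:228--267, 2016.

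\bibitem{Simon} B. Simon. Pointwise domination of matrices and comparison of $\mathcal I_p$ norms. \emph{Pacific J. Math.}, 97:471--475, 1981.

\bibitem{WEA} P. Wocjan, C. Elphick, and D. Anekstein. More tales of Hoffman: bounds for the vector chromatic number of a graph. arXiv:1812.02613, 2018.

\end{thebibliography}

\end{document}
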